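\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\title{A short proof of the exact complexity asymptotics\\
for random fields of tensor product-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

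\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained derivation of the exact asymptotics, as $d\to\infty$,
of the average case information complexity $n(\e,d)$ of a $d$-parametric random field
of tensor product-type. This is the subject of the main result, Theorem~3.2.1, of
Serdyukova's thesis. The constant printed there is in general incorrect: it omits a
skewness factor and, for lattice spectra, an oscillation in $d$. We prove the corrected
formula under the original hypotheses, and we identify the count for which the printed
constant is right. The proof writes $n(\e,d)$ as the maximum of a continuous function
and expands that function by one absolutely convergent Fourier integral. Lattice and
nonlattice spectra are handled together. Neither Esseen's theorems nor any other limit
theorem of probability is used.
\end{abstract}

\section{Introduction and set-up}

Let $\{\la_i\}_{i\ge1}$ be nonnegative numbers with $0<\La\eqdef\sum_i\la_i^2<\infty$.
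Take an orthonormal system $\{\varphi_i\}$ in $L_2[0,1]$ and uncorrelated centered
random variables $\xi_{\bk}$ of variance one. They define the field of
\emph{tensor product-type}
\[
 X(t)=\sum_{\bk\in\N^d}\la_{\bk}\,\xi_{\bk}\prod_{l=1}^d\varphi_{k_l}(t_l),
 \qquad \la_{\bk}=\prod_{l=1}^d\la_{k_l},\qquad t\in[0,1]^d ,
\]
for which $\EE\|X\|_2^2=\La^d$. Let $X_n$ consist of the $n$ terms with the largest
$\la_{\bk}$. For $\e\in(0,1)$ the \emph{information complexity} $n(\e,d)$ is the least
$n$ such that $\EE\|X-X_n\|_2^2\le\e^2\La^d$. If $p_1\ge p_2\ge\cdots$ are the positive
normalized eigenvalues $\la_{\bk}^2/\La^d$, listed with multiplicity, then by
orthogonality
\begin{equation}\label{def n}
 n(\e,d)=\min\Big\{n:\ \sum_{j>n}p_j\le\e^2\Big\}.
\end{equation}

We use the probabilistic description of the eigenvalues introduced by Lifshits and
Tulyakova~\cite{LT}. Choose indices $k_1,k_2,\ldots$ independently, with
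$\PP(k_l=i)=\la_i^2/\La$, and put $U_l=-\log\la_{k_l}$. The standing assumption is
\begin{equation}\label{third}
 \sum_{i:\,\la_i>0}|\log\la_i|^3\la_i^2<\infty ,
\end{equation}
that is, $\EE|U_1|^3<\infty$. In the notation of \cite{thesis},
\[
 M=\EE U_1,\qquad \s^2=\EE(U_1-M)^2,\qquad \alpha^3=\EE(U_1-M)^3,\qquad \cE=\La e^{2M}.
\]
As in \cite{thesis}, we suppose that $\s>0$. (Otherwise the positive $\la_i$ are all
equal, say $m$ in number, and $n(\e,d)=\lceil(1-\e^2)m^d\rceil$.) Then $\cE>1$, since
$\log\cE$ is the entropy of $k_1$. Let $\Phi$ and $\phi$ be the standard normal
distribution function and density, and define $q=q(\e)$ by
\begin{equation}\label{q}
 1-\Phi(q/\s)=\e^2 .
\end{equation}
We speak of the \emph{lattice case} if the values of $U_1$ lie in a translate of $h\Z$
for some $h>0$, and then $h$ denotes the largest such number. In the
\emph{nonlattice case} we put $h=0$.

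Lifshits and Tulyakova proved that $\log n(\e,d)=d\log\cE+2q\sqrt d+o(\sqrt d)$.
Serdyukova (\cite[Theorem~3.2.1]{thesis}, see also \cite{S}) stated, under
\eqref{third}, the refinement
\begin{equation}\label{printed}
 n(\e,d)\sim K\,\phi(q/\s)\,\cE^de^{2q\sqrt d}\,d^{-1/2},\qquad
 K=\begin{cases}
 \dfrac{h}{\s(1-e^{-2h})}, & h>0,\\[8pt]
 \dfrac1{2\s}, & h=0.
 \end{cases}
\end{equation}
The order of growth in \eqref{printed} is right, but the constant is not; two
counterexamples are given in Section~\ref{examples}. What we prove is therefore the
corrected statement. The independent part of \cite{thesis} on adaptive regression is
not considered here.

We claim no priority for the correction. The number \eqref{def n} is also the optimal
size of a fixed-length source code, and in that setting the nonlattice formula goes
back to Strassen~\cite{St}; see the discussion by Kontoyiannis and Verd\'u~\cite{KV}.
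Later derivations, which also address lattice distributions, are due to
Moulin~\cite[Theorem~6.3]{Mo} and Hayashi~\cite[Theorem~3]{H}. For random fields, the
exact asymptotics in both cases was studied again by Khartov~\cite{Kh}, whose paper we
know only from its abstract. The lattice constants in the literature do not all agree
(see the remark after Theorem~3 in \cite{H}), so in Section~\ref{lattice example} we
check ours against a direct count.

The arguments in \cite{thesis,Mo,H} first locate the smallest retained eigenvalue and
then count the eigenvalues above it. They rest on the Cram\'er--Esseen expansions of a
distribution function. These are two separate theorems, whose usual proofs need a
smoothing inequality and, on a lattice, a correction for the jumps. The count requires
a further asymptotic analysis, by integration of the expansion in \cite{thesis} and by
strong large deviations in \cite{Mo,H}. Finally, eigenvalues tied with the smallest
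retained one must be accounted for.

The proof below needs none of these steps. Up to rounding, $n(\e,d)$ is the maximum of
an expression involving the tail of $U_1+\cdots+U_d+\eta$, where $\eta$ is an
independent exponential or geometric variable. Thus the problem supplies its own
smoothing, which never has to be removed. The tail can be expanded by dominated
convergence, and it remains to maximize a function of the form $e^{2y}(b-y)$.

The ingredients have the following sources. Lemma~\ref{var} is a form of the
Neyman--Pearson duality stated by Elkayam and Feder~\cite[Lemma~1]{EF}, who combine it
with a normal approximation to get estimates up to constant factors. Transform methods
are applied to related expressions in \cite{VGKL} and \cite{ZZL}. The latter paper also
exploits the quadratic decay of the transform of a minimum, with an additional Gaussian
smoothing. The inversion formula is that of Gil-Pelaez~\cite{GP} and its lattice
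analogue. Our estimate at small frequencies is the classical one
\cite[Chapter~XVI]{F}, and the periodic majorant at large frequencies is familiar from
the theory of concentration functions \cite[Chapter~III]{P}. Our contribution is to
combine these ideas into a direct proof of the exact formula.

\section{Main result: the exact rate and its constant}

Let $S_d\eqdef\sum_{l=1}^d(U_l-M)$. In the lattice case denote by $L_d$ the translate
of $h\Z$ that contains the values of $S_d$. In the nonlattice case let $L_d=\RR$. Put
\[
 \gamma\eqdef\frac{\alpha^3}{6\s^2}\Big(\frac{q^2}{\s^2}-1\Big).
\]

\begin{theorem}\label{main}
Assume \eqref{third} and $\s>0$. For each $\e\in(0,1)$,
\[
 n(\e,d)=K_d\,\phi(q/\s)\,\cE^de^{2q\sqrt d}\,d^{-1/2}\,(1+o(1)),\qquad d\to\infty,
\]
where
\[
 K_d=\begin{cases}
 \dfrac{e^{2\gamma+2y_d}}{\s}\Big(\dfrac h2\coth h-y_d\Big) & \text{in the lattice case},\\[10pt]
 \dfrac{e^{2\gamma}}{2\s} & \text{in the nonlattice case},
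 \end{cases}
\]
and $y_d$ is the unique point of $[-h/2,h/2)$ with $q\sqrt d+\gamma+y_d\in L_d$.
\end{theorem}

The constant $K$ of \eqref{printed} belongs to a closely related count. Let $\zeta^2$
be the $n(\e,d)$th largest of the eigenvalues $\la_{\bk}^2$ and, as in \cite{thesis},
let
\[
 \mathrm A=\{\bk\in\N^d:\la_{\bk}\ge\zeta\},\qquad
 \theta=-\frac{\log\zeta+dM}{\s\sqrt d}.
\]

\begin{corollary}\label{count}
Under the same assumptions, with $K$ as in \eqref{printed},
\[
 \#\mathrm A=K\,\phi(q/\s)\,\cE^de^{2\s\theta\sqrt d}\,d^{-1/2}\,(1+o(1)),
 \qquad \s\theta\sqrt d=q\sqrt d+O(1).
\]
In the nonlattice case $\s\theta\sqrt d=q\sqrt d+\gamma+o(1)$ and
$\#\mathrm A\sim n(\e,d)$.
\end{corollary}

\begin{remark}
The formula for $\#\mathrm A$ is what the integral computations in \cite{thesis}
establish. Two further steps lead from it to \eqref{printed}. One replaces
$e^{2\s\theta\sqrt d}$ by $e^{2q\sqrt d}$, which the convergence $\s\theta\to q$ does
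not justify. The other identifies $n(\e,d)$ with $\#\mathrm A$. This disregards the
multiplicity of $\zeta^2$, which in the lattice case is not negligible.
\end{remark}

\begin{remark}
In the nonlattice case \eqref{printed} holds exactly when $\alpha=0$ or $|q|=\s$.
In the lattice case $K_d$ stays between two positive constants but need not converge.
For fixed $\s$ and $\gamma$, it tends to the nonlattice value as $h\to0$.
\end{remark}

\section{Proof of the main result}

Throughout, $C$ denotes constants depending only on $\{\la_i\}$ and $\e$. Set
\[
 g(y)\eqdef\min\{1,e^{2y}\},\qquad G_d(x)\eqdef\EE\,g(S_d-x),\qquad
 b\eqdef\begin{cases}\frac h2\coth h,&h>0,\\[2pt] \frac12,&h=0.\end{cases}
\]
Note that $G_d$ is nonincreasing.

\subsection{Complexity as a maximum}

\begin{lemma}\label{var}
The quantity $\cE^de^{2x}\big(G_d(x)-\e^2\big)$ is at most $n(\e,d)$ for every real
$x$. It exceeds $n(\e,d)-1$ at the point $x_d\eqdef\s\theta\sqrt d\in L_d$.
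\end{lemma}

\begin{proof}
Write $n=n(\e,d)$ and $v=\cE^de^{2x}$. The random index $(k_1,\ldots,k_d)$ takes the
value $\bk$ with probability $\la_{\bk}^2/\La^d$, and then
$\cE^de^{2S_d}=\La^d/\la_{\bk}^2$. Hence, by \eqref{def n},
\[
 v\big(G_d(x)-\e^2\big)=\sum_j\min\{vp_j,1\}-v\e^2
 \le n+v\Big(\sum_{j>n}p_j-\e^2\Big)\le n .
\]
The point $x_d=-\log\zeta-dM$ is a value of $S_d$ and corresponds to $v=1/p_n$. There
the left-hand side equals $n-1+v\big(\sum_{j\ge n}p_j-\e^2\big)$, which exceeds $n-1$
by the minimality of $n$.
\end{proof}

\subsection{Expansion of the smoothed tail}

\begin{lemma}\label{expansion}
Uniformly in $x\in L_d$, with $z=x/(\s\sqrt d)$,
\[
 G_d(x)=1-\Phi(z)+\frac{\phi(z)}{\s\sqrt d}\Big(b+\frac{\alpha^3}{6\s^2}(z^2-1)\Big)
 +o(d^{-1/2}).
\]
\end{lemma}

\begin{proof}
\emph{Inversion.} Define a random variable $\eta$ independent of $S_d$, a bound $T$ and
a function $\tau$ as follows:
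\[
\begin{array}{llll}
 h=0: & \PP(\eta>y)=e^{-2y},\ y\ge0, & T=\infty, & \tau(t)=t;\\[4pt]
 h>0: & \PP\big(\eta=(m+\tfrac12)h\big)=(1-e^{-2h})e^{-2hm},\ m=0,1,\ldots,
      & T=\frac\pi h, & \tau(t)=\frac2h\sin\frac{ht}2.
\end{array}
\]
Then $\EE\eta=b$, and $\PP(\eta>-y)=g(y)$ for $y\in\RR$ or $y\in h\Z$, respectively.
So for $x\in L_d$ we have $G_d(x)=\PP(Y>0)$, where $Y=S_d+\eta-x$. Dirichlet's formula
\begin{equation}\label{dirichlet}
 \ind\{y>0\}=\frac12+\frac1\pi\int_0^T\frac{\sin ty}{\tau(t)}\dd t
\end{equation}
holds for $y\ne0$ if $h=0$. It holds for $y\in h(\Z+\frac12)$ if $h>0$, because at
$y=\pm(m+\frac12)h$ the integrand is $\pm h\big(\frac12+\sum_{j=1}^m\cos jht\big)$.
In both cases it applies almost surely to $y=Y$. We may take the expectation under the
integral sign: the integrand is at most $\pi|Y|/2$ in modulus, and for $T=\infty$ the
partial integrals are bounded uniformly in $y$.

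Let $f(t)=\EE e^{\ii t(U_1-M)}$. Let $w(t)=t\,\EE e^{\ii t\eta}/\tau(t)$ for $0<t<T$,
and $w(t)=0$ for $t\ge T$. If $h=0$, then $w(t)=2/(2-\ii t)$; if $h>0$, then $w$ is
bounded and has bounded support. In both cases
\begin{equation}\label{w}
 w(t)=1+\ii bt+O(t^2)\quad(t\to0),\qquad |w(t)|\le C/t\quad(t>0).
\end{equation}
From the formula for $\PP(Y>0)$ subtract the formula with $T=\infty$ for a normal
variable of mean $-x$ and variance $\s^2d$. With $t=u/(\s\sqrt d)$ here and below, this
gives
\[
 \s\sqrt d\,\big(G_d(x)-1+\Phi(z)\big)
 =\frac1\pi\operatorname{Re}\int_0^\infty e^{-\ii uz}D_d(u)\dd u,
 \qquad D_d(u)\eqdef\frac{f(t)^dw(t)-e^{-u^2/2}}{\ii t}.
\]
The transform on the right takes $e^{-u^2/2}$ to $\phi(z)$ and $u^2e^{-u^2/2}$ to
$(1-z^2)\phi(z)$. It is therefore enough to prove that
\begin{equation}\label{L1}
 D_d(u)\longrightarrow\Big(b-\frac{\alpha^3u^2}{6\s^2}\Big)e^{-u^2/2}
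 \qquad\text{in }L_1(0,\infty).
\end{equation}

\emph{Small frequencies.} By \eqref{third} and Taylor's formula, for fixed $u>0$,
\[
 d\log f(t)=-\frac{u^2}2-\ii t\,\frac{\alpha^3u^2}{6\s^2}+o(t),\qquad d\to\infty .
\]
Together with \eqref{w}, this gives \eqref{L1} pointwise. Fix $\delta\in(0,T)$ so small
that on $(0,\delta]$
\[
 |f(t)|\le e^{-\s^2t^2/4},\qquad |f(t)-e^{-\s^2t^2/2}|\le Ct^3,\qquad |w(t)-1|\le Ct .
\]
Since $|A^d-B^d|\le d\,|A-B|\max\{|A|,|B|\}^{d-1}$, we get
$|D_d(u)|\le C(1+u^2)e^{-u^2/8}$ for $t\le\delta$ and $d\ge2$. Dominated convergence
settles this range.

\emph{Large frequencies.} On the range $t>\delta$, that is $u>\delta\s\sqrt d$, the
terms of \eqref{L1} containing $e^{-u^2/2}$ contribute $o(1)$. In view of \eqref{w},
it remains to show that
\begin{equation}\label{tail}
 \sqrt d\int_\delta^T|f(t)|^d\,t^{-2}\dd t\longrightarrow0 .
\end{equation}
As $U_1$ is discrete and nonconstant, $c\eqdef\PP(U_1-U_2=a)>0$ for some $a>0$. Hence
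\[
 1-|f(t)|^2=\EE\big[1-\cos t(U_1-U_2)\big]\ge2c\sin^2(at/2),
 \qquad |f(t)|^d\le e^{-cd\sin^2(at/2)} .
\]
The integral of the last function over its period $2\pi/a$ is at most
$\int_\RR e^{-cd(at/\pi)^2}\dd t=C/\sqrt d$. Put $t_j=\delta+2\pi j/a$ and
$I_j=[t_j,t_{j+1}]\cap[0,T]$ for $j\ge0$. Then the numbers
$J_{j,d}=\sqrt d\int_{I_j}|f(t)|^d\dd t$ are bounded uniformly in $j$ and $d$.
Moreover, $|f|<1$ on the compact set $I_j$: the equality $|f(t)|=1$ would confine $U_1$
to a lattice of span $2\pi/t>h$. So $J_{j,d}\to0$ for each $j$. The left-hand side of
\eqref{tail} is at most $\sum_jt_j^{-2}J_{j,d}$, which tends to zero by dominated
convergence.
\end{proof}

\subsection{Maximization}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $x=q\sqrt d+\gamma+y$, with $y$ in $\Gamma_d\eqdef L_d-q\sqrt d-\gamma$, and put
\[
 N_d=\frac{\phi(q/\s)}{\s\sqrt d}\,\cE^de^{2q\sqrt d+2\gamma},\qquad
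 R_d(y)=\frac{\s\sqrt d}{\phi(q/\s)}\big(G_d(x)-\e^2\big).
\]
Since $N_d\to\infty$, Lemma~\ref{var} gives
\begin{equation}\label{sup}
 n(\e,d)/N_d=\sup_{y\in\Gamma_d}e^{2y}R_d(y)+o(1).
\end{equation}
Apply Lemma~\ref{expansion} with $z=q/\s+(\gamma+y)/(\s\sqrt d)$. By \eqref{q},
uniformly for bounded $y\in\Gamma_d$,
\begin{equation}\label{R}
 R_d(y)=-(\gamma+y)+(b+\gamma)+o(1)=b-y+o(1).
\end{equation}
Large $|y|$ do not affect the supremum. Indeed, $\Phi$ is Lipschitz, so the same lemma
gives $|R_d(y)|\le C(1+|y|)$ on $\Gamma_d$, and $e^{2y}R_d(y)$ is uniformly small as
$y\to-\infty$. On the other side, $\Gamma_d$ meets $[b+1,b+1+h]$. By \eqref{R} and
monotonicity, $R_d(y)<0$ for all $y\ge b+1+h$ once $d$ is large. Thus, with
$\psi(y)\eqdef e^{2y}(b-y)$ and $r_+=\max\{r,0\}$,
\begin{equation}\label{unif}
 \sup_{y\in\Gamma_d}\big|e^{2y}R_d(y)_+-\psi(y)_+\big|\longrightarrow0 .
\end{equation}

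If $h=0$, then $\psi'(y)=-2ye^{2y}$, and $\psi$ has its unique maximum $1/2$ at
$y_d\eqdef0$. If $h>0$, then $b+h/2=h/(1-e^{-2h})$, whence
\[
 \psi(y+h)-\psi(y)=-(e^{2h}-1)\,e^{2y}\,(y+h/2).
\]
So the maximum of $\psi$ on $\Gamma_d$ is attained at the first point not below $-h/2$,
which is $y_d$. In both cases $\psi(y_d)\ge e^{-h}(b-h/2)>0$. Now \eqref{sup} and
\eqref{unif} yield $n(\e,d)=N_d\,\psi(y_d)(1+o(1))$, which is the assertion.
\end{proof}

\subsection{Counting with ties}

\begin{proof}[Proof of Corollary~\ref{count}]
Let $y_d^*=x_d-q\sqrt d-\gamma$. By Lemma~\ref{var}, this point attains the supremum in
\eqref{sup} up to $o(1)$. So $\psi(y_d^*)_+=\psi(y_d)+o(1)$ by \eqref{unif}. It follows
that $y_d^*$ is bounded, and that $y_d^*\to0$ if $h=0$. These are the assertions about
$\theta$.

For $\rho>0$ we have $(1-e^{-2\rho})e^{2y}\ind\{y\le0\}\le g(y)-g(y-\rho)$, with
equality unless $0<y<\rho$. Take $\rho=h$ in the lattice case and any fixed $\rho>0$
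otherwise. By \eqref{R},
\begin{align*}
 \#\mathrm A=\cE^d\,\EE\,e^{2S_d}\ind\{S_d\le x_d\}
 &\le\cE^de^{2x_d}\,\frac{G_d(x_d)-G_d(x_d+\rho)}{1-e^{-2\rho}}\\
 &=\frac{\rho+o(1)}{\s(1-e^{-2\rho})}\,\phi(q/\s)\,\cE^de^{2x_d}d^{-1/2}.
\end{align*}
In the lattice case $S_d-x_d\in h\Z$, so equality holds. In the nonlattice case,
letting $\rho\to0$ after $d\to\infty$ gives the upper bound with $K=1/(2\s)$. The
matching lower bound follows from $\#\mathrm A\ge n(\e,d)$, Theorem~\ref{main} and
$y_d^*\to0$.
\end{proof}

\section{Appendix. Two examples}\label{examples}

The examples show that \eqref{printed} needs correction in each of the two cases.

\subsection{A lattice spectrum}\label{lattice example}

Let $\la_1^2=\frac12$, $\la_2^2=\la_3^2=\frac14$, and $\la_i=0$ for $i>3$. Take
$\e^2=\frac12$. Then
\[
 h=\tfrac12\log2,\qquad \s=h/2,\qquad q=\gamma=0,\qquad \cE=2^{3/2},\qquad K=4 .
\]
Here $n(\e,d)$ can be found without Theorem~\ref{main}. The eigenvalue $2^{-d-j}$ has
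multiplicity $\binom dj2^j$ and total mass $\binom dj2^{-d}$. By the symmetry of the
binomial coefficients,
\[
 n(\e,2m+1)=\sum_{j\le m}\binom{2m+1}j2^j,\qquad
 n(\e,2m)=\sum_{j<m}\binom{2m}j2^j+\binom{2m}m2^{m-1}.
\]
With $m=\lfloor d/2\rfloor$, the ratio $\binom d{m-i}/\binom dm$ is at most one and
tends to one for fixed $i$. The two expressions are therefore asymptotic to
$2\cdot2^m\binom dm$ and $\frac32\cdot2^m\binom dm$. By Stirling's formula
$\binom dm\sim2^{d+1}\phi(0)d^{-1/2}$, and so
\[
 \frac{n(\e,d)}{\phi(0)\,\cE^d\,d^{-1/2}}\longrightarrow
 \begin{cases}2\sqrt2&\text{along odd }d,\\ 3&\text{along even }d.\end{cases}
\]
Thus \eqref{printed} fails with $K=4$, and with any other constant. In
Theorem~\ref{main} we have $\coth h=3$, with $y_d=-h/2$ for odd $d$ and $y_d=0$ for
even $d$. This gives $K_d=2\sqrt2$ and $K_d=3$, in agreement with the count.

\subsection{Brownian pillow}

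The tensor powers of the Brownian bridge have $\la_i=(\pi i)^{-1}$. Condition
\eqref{third} holds, and the spectrum is nonlattice because $\log3/\log2$ is
irrational. By Euler's product over the primes $\ell$, for $s<1$,
\[
 \log\EE e^{sU_1}=s\log\pi+\sum_{\ell}\sum_{m\ge1}\frac{\ell^{ms}-1}{m\,\ell^{2m}} .
\]
Differentiating three times at $s=0$ gives
$\alpha^3=\sum_\ell\sum_{m\ge1}m^2(\log\ell)^3\ell^{-2m}>0$. By Theorem~\ref{main},
the ratio of $n(\e,d)$ to the right-hand side of \eqref{printed} tends to
$e^{2\gamma}$. This limit differs from one for every $\e\in(0,1)$ other than the two
values with $\e^2=\Phi(\pm1)$.

\end{document}
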